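\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\cores}{cor}

\title{Omnipotence of point-pushing maps and the congruence subgroup problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that independent point-pushing pseudo-Anosov maps are omnipotent in every congruence subgroup of a pure mapping class group, in every genus. It follows that the Congruence Subgroup Property is equivalent to the omnipotence of these maps in all finite-index subgroups, which is a converse to a theorem of Wilton. The main step is to determine exactly which families in a normal free or surface subgroup of an arbitrary group are omnipotent.
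\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

\noindent Given finitely many elements of a group $\Gamma$, one would like to know how freely their orders can be chosen in finite quotients. A family $\gamma_1,\dots,\gamma_k$ of infinite-order elements is \emph{independent} in $\Gamma$ if no two of its members have conjugate non-zero powers. Following Wise \cite{Wise}, the family is \emph{omnipotent} in $\Gamma$ if there is an integer $\kappa\geq 1$ such that, for all positive integers $e_1,\dots,e_k$, there is a finite quotient of $\Gamma$ in which each $\gamma_i$ has order exactly $\kappa e_i$.

\medbreak For example, independent families are omnipotent in free groups \cite{Wise} and, by a theorem of Bajpai, in surface groups (see \cite{W10}). Bridson, Reid, and Wilton \cite{BRW} combined omnipotence with the Congruence Subgroup Property to prove profinite rigidity, among 3-manifolds, of hyperbolic once-punctured torus bundles. Cheetham-West \cite{CW} did the same for four-punctured sphere bundles. In both cases the mapping class group is virtually free.

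For larger surfaces, Behrstock, Hagen, Martin, and Sisto \cite{BHMS} showed that the ratio of the orders of two independent pseudo-Anosovs can be prescribed, and Sisto \cite[Appendix]{W24} proved omnipotence for pseudo-Anosovs in every finite-index subgroup. From the case of point-pushing maps, Wilton \cite{W24} deduced Ivanov's conjecture \cite{I06} that mapping class groups have the Congruence Subgroup Property. These three results assume that all hyperbolic groups are residually finite, and that assumption is now known to be false \cite{OAI}.

\medbreak In what follows, $\Sigma$ is a connected orientable finite-type surface with $\chi(\Sigma)<0$, and $\Sigma_*$ is $\Sigma$ with one more puncture $*$. A \emph{point-pushing map} is an element of the kernel of the forgetful map $\PMod(\Sigma_*)\to\PMod(\Sigma)$ (see Section~\ref{sec:prelim} for definitions). With no hypothesis on hyperbolic groups, we prove:

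\begin{theorem}\label{main}
Let $\Gamma\leq\PMod(\Sigma_*)$ be a congruence subgroup. Every finite family of point-pushing pseudo-Anosovs that is independent in $\Gamma$ is omnipotent in $\Gamma$. The prescribed orders are realized in congruence quotients.
\end{theorem}

This combines a theorem of Xu \cite{Xu} (see Section~\ref{sec:xu}) with the following general criterion. A \emph{surface group} will mean a group $\pi_1(\Sigma)$ as above, so non-abelian free groups of finite rank are included.

\begin{theorem}\label{general}
Let $\Gamma$ be any group with a normal subgroup $\pi$ that is a surface group, and let $a_1,\dots,a_k\in\pi$ be non-trivial elements that are not proper powers in $\pi$. The following are equivalent.
\begin{enumerate}
\item The family $a_1,\dots,a_k$ is omnipotent in $\Gamma$.
\item There is a finite quotient of $\pi$ in which, for all $i\neq j$, no $\Gamma$-conjugate of $a_j$ maps to a power of $a_i$.
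\end{enumerate}
When these hold, the orders are realized by the conjugation action of $\Gamma$ on finite quotients of $\pi$.
\end{theorem}

Theorem~\ref{main} shows that the omnipotence used by Wilton is also a necessary condition for Ivanov's conjecture.

\begin{theorem}\label{equiv}
The group $\Mod(\Sigma)$ has the Congruence Subgroup Property if and only if, in every finite-index subgroup of $\PMod(\Sigma_*)$, every finite independent family of point-pushing pseudo-Anosovs is omnipotent.
\end{theorem}

The Congruence Subgroup Property is known in genus zero \cite{DDH}, one \cite{Asada}, and two \cite{B09,B20}.

\begin{cor}
If $\Sigma$ has genus at most two, then in every finite-index subgroup of $\PMod(\Sigma_*)$, every finite independent family of point-pushing pseudo-Anosovs is omnipotent.
\end{cor}

The same method controls Dehn twists on the closed surface $\Sigma_g$. For an essential simple closed curve $c$, let its \emph{type} $i(c)$ be $0$ if $c$ is non-separating, and otherwise the smaller of the genera of its two sides.

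\begin{theorem}\label{twists}
For each $g\geq2$ there is an integer $\kappa\geq 1$ with the following property. For all positive integers $e_0,\dots,e_{\lfloor g/2\rfloor}$ there is a congruence quotient of $\Mod(\Sigma_g)$ in which a multitwist $\prod_c T_c^{n_c}$, taken over disjoint non-isotopic curves, is trivial exactly when $\kappa e_{i(c)}$ divides $n_c$ for every $c$.
\end{theorem}

We do not prove the Congruence Subgroup Property in any new case, and we do not settle omnipotence for arbitrary pseudo-Anosovs.

\medbreak As in \cite{Wise,W10}, we prescribe orders by making lifts of curves homologically independent in a finite cover. The new difficulty is that a $\Gamma$-conjugacy class usually contains infinitely many $\pi$-conjugacy classes. The closest earlier result is due to Malestein and Putman \cite{MP}. Following Koberda--Santharoubane \cite{KS} and Farb--Hensel \cite{FH}, they found covers of punctured surfaces whose rational homology is not spanned by the lifts of finitely many mapping class group orbits of curves; see Klukowski \cite{Klu} for closed surfaces. The idea of making a whole orbit act without fixed vectors comes from \cite{FH,MP}. Proposition~\ref{key} does this while keeping one chosen curve outside the span.

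\section{Preliminaries}\label{sec:prelim}

Finite-index subgroups of surface groups are surface groups. A surface group has free abelian abelianization, and its maximal cyclic subgroups are malnormal. If $L\leq\pi$ has finite index and $x\in\pi$, we write $x_L$ for the least positive power of $x$ lying in $L$. We use the homological form of omnipotence for surface groups.

\begin{theorem}[\cite{W10}, Proposition 4.1 and Remark 4.2; see also \cite{Wise}]\label{wilton}
Let $b_1,\dots,b_t$ be independent in a surface group $\pi$. There are a finite-index subgroup $N\leq\pi$ and a homomorphism $\rho:N\to\Z$ that is non-zero on $N\cap\langle b_1\rangle$ and zero on $N\cap g\langle b_j\rangle g^{-1}$ for all $g\in\pi$ and $j\geq2$.
\end{theorem}

(The free case also follows from the closed case, because a free group is a retract of a closed surface group.) Taking $t=1$ shows that a non-trivial $b\in\pi$ has order divisible by any given integer in some finite quotient. Hence $\overline{\langle b\rangle}\cong\widehat\Z$ in the profinite completion $\widehat\pi$. Note also that non-zero powers of the members of an omnipotent family form an omnipotent family.

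\medbreak A subgroup of $\Mod(\Sigma)$ is a \emph{congruence subgroup} if it contains the kernel of $\Mod(\Sigma)\to\Out(\pi_1(\Sigma)/K)$ for some characteristic finite-index subgroup $K$. A \emph{congruence quotient} of such a subgroup is a quotient whose kernel is a congruence subgroup. By compactness, a finite-index subgroup is a congruence subgroup exactly when its closure contains the \emph{congruence kernel}
$$\ker\big(\widehat{\Mod(\Sigma)}\to\Out(\widehat{\pi_1(\Sigma)})\big).$$
The \emph{Congruence Subgroup Property} says that this kernel is trivial. The \emph{level three subgroup} is the kernel of the action on $H_1(\Sigma;\F_3)$. It is a torsion-free congruence subgroup contained in the pure mapping class group $\PMod(\Sigma)$ (see \cite[Section 3]{W24}). In particular $\PMod(\Sigma)$ is a congruence subgroup.

\medbreak In the Birman exact sequence \cite[Theorem 4.6]{FM}
$$1\to\pi_1(\Sigma,*)\to\PMod(\Sigma_*)\to\PMod(\Sigma)\to1$$
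we identify $\pi_1(\Sigma,*)$ with the group of point-pushing maps, so that conjugation is the natural action. A point-pushing map is pseudo-Anosov exactly when its loop fills $\Sigma$ \cite{Kra}.

\section{Xu's Theorem}\label{sec:xu}

By Thurston \cite{Th}, the fundamental group of the mapping torus of a pseudo-Anosov is a lattice in $\mathrm{PSL}_2(\mathbb C)$. Liu \cite{Liu} showed that only finitely many such lattices share a profinite completion. Xu proved that they are determined by their completions among lattices, and that completion does not enlarge their outer automorphism groups. We need the two statements together.

\begin{theorem}[\cite{Xu}; see also \cite{Hou}, Theorem 2.9]\label{xu}
Let $G$ and $G'$ be lattices in $\mathrm{PSL}_2(\mathbb C)$. Every continuous isomorphism $\widehat G\to\widehat{G'}$ has the form $\Inn(u)\circ\widehat f$, where $u\in\widehat{G'}$ and $f:G\to G'$ is an isomorphism.
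\end{theorem}

This is used only in Lemma~\ref{closed}. Theorems~\ref{general} and~\ref{twists} do not depend on it.

\section{Separating one element from an infinite family using finite covers}

In this section we prove Theorem~\ref{general}. Fix a surface group $\pi$ and a non-trivial element $a\in\pi$ that is not a proper power.

\begin{lemma}\label{stab}
Let $K_0\lhd\pi$ have finite index. There is a finite-index subgroup $K\lhd\pi$, contained in $K_0$, such that the class $v$ of $a_K$ in $H_1(K;\F_2)$ is non-zero and its stabilizer in $\pi$ lies in $K_0\langle a\rangle$.
\end{lemma}

\begin{proof}
Put $U=K_0\langle a\rangle$, and let $1=g_1,\dots,g_t$ represent the left cosets of $U$. By malnormality of $\langle a\rangle$, the elements $b_j=g_ja_{K_0}g_j^{-1}$ are independent in $K_0$. Apply Theorem~\ref{wilton} in $K_0$ to obtain $\rho:N\to\Z$, and shrink $N$ so that it is normal in $\pi$. Put $c=a_N$. If $g\notin U$, then $gcg^{-1}$ is $K_0$-conjugate to a power of some $b_j$ with $j\geq2$, so $\rho(gcg^{-1})=0$.

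Choose $k\in K_0$ so that $\rho(kck^{-1})$ has the least possible $2$-adic valuation $s$. This is finite because $\rho(c)\neq0$. After precomposing $\rho$ with conjugation by $k$, which preserves the vanishing above, we may assume $k=1$. Now every $\pi$-conjugate of $c$ lies in $\rho^{-1}(2^s\Z)$. Let $K$ be the normal core of this subgroup in $\pi$. Then $c\in K\leq N$, so $c=a_K$. The homomorphism $2^{-s}\rho \bmod 2$ on $K$ takes the value $1$ on $v$, and the value $0$ on $gv$ for every $g\notin U$.
\end{proof}

We record a standard consequence.

\begin{cor}\label{cent}
For $n\neq0$, the centralizer of $a^n$ in $\widehat\pi$ is $\overline{\langle a\rangle}$. The group $\widehat\pi$ has trivial center.
\end{cor}

\begin{proof}
For all sufficiently small $K_0$, the order of $a$ in $\pi/K_0$ is divisible by $n$, so $a_K$ is a power of $a^n$. An element centralizing $a^n$ then fixes $v$ and lies in $\overline{K_0}\langle a\rangle$. These subgroups intersect in $\overline{\langle a\rangle}$. For the center, apply this to two elements that form part of a basis of $H_1(\pi;\Z)$.
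\end{proof}

\begin{lemma}\label{lift}
Let $L$ be a surface group, and let $\eta,\chi\in H^1(L;\F_2)$ satisfy $\eta\cup\chi=0$. Then $(\eta,\chi):L\to\F_2^2$ lifts along every surjective homomorphism $D\to\F_2^2$.
\end{lemma}

\begin{proof}
It is enough to factor $(\eta,\chi)$ through a free group, so assume that the surface is closed. Then $\eta$ and $\chi$ lie in a Lagrangian subspace of $H^1(L;\F_2)$. The mapping class group surjects onto the symplectic group over $\F_2$, so it is transitive on Lagrangians. Hence there are standard generators $x_i,y_i$ of $L$ such that $\eta$ and $\chi$ vanish on every $y_i$. Killing the $y_i$ leaves a free group.
\end{proof}

We use the lemma for two groups. The first is the quaternion group $Q_8\to Q_8/\{\pm1\}=\F_2^2$, in which every element outside $\{\pm1\}$ has square $-1$. The second is the infinite dihedral group $D_\infty=\Z\rtimes\F_2$, with the map $(n,\varepsilon)\mapsto(\varepsilon,n\bmod2)$. Its elements are \emph{translations} when $\varepsilon=0$ and \emph{reflections} when $\varepsilon=1$.

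\begin{prop}\label{key}
Let $K_0\lhd\pi$ have finite index. Let $X\subset\pi\setminus K_0\langle a\rangle$ be any set whose elements all have even order in $\pi/K_0$. There are a finite-index subgroup $L\leq K_0$ and a homomorphism $\theta:L\to D_\infty$, whose image contains a reflection, such that $\theta(a_L)$ is a non-trivial translation and $\theta(x_L)$ is a reflection for every $x\in X$.
\end{prop}

\begin{proof}
Shrinking $K_0$ preserves the hypotheses, so assume that its index is at least $3$. Take $K$ and $v$ from Lemma~\ref{stab}, and put $c=a_K$.

\medbreak We first claim that $[x_K]\notin\{0,v\}$ in $H_1(K;\F_2)$ for every $x\in X$. The element $x$ fixes $[x_K]$ and does not fix $v$, so $[x_K]\neq v$. Let $r$ be the order of $x$ in $\pi/K$, which is even. Since $K\langle x\rangle$ has free abelianization, the map $K\langle x\rangle\to\Z/r$ with kernel $K$ and $x\mapsto1$ lifts to a homomorphism $\varphi:K\langle x\rangle\to\Z$. The homomorphism $\varphi/r:K\to\Z$ sends $x_K=x^r$ to the odd integer $\varphi(x)$. So $[x_K]\neq0$, and the claim follows.

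\medbreak Let $\chi_1,\dots,\chi_n$ be a basis for the annihilator of $v$ in $H^1(K;\F_2)$. We have $n\geq3$ and $\dim H^2(K;\F_2)\leq1$, so we can choose the basis with $\chi_1\cup\chi_2=0$. Also choose $\xi\in H^1(K;\F_2)$ with $\xi(c)=1$. By the claim, each $x_K$ is detected by some $\chi_i$. We now merge the $\chi_i$ into one class.

Precisely, we construct finite-index subgroups $K=L_1\geq\dots\geq L_n$ and classes $\eta_j\in H^1(L_j;\F_2)$ such that:
\begin{enumerate}
\item[(a)] $c\in L_j$ and $\eta_j(c)=0$;
\item[(b)] if $y\in K$ and $\eta_j(y_{L_j})=0$, then $y\in L_j$ and $\chi_1(y)=\dots=\chi_j(y)=0$;
\item[(c)] if $j\geq2$, then $\eta_j\cup\zeta|_{L_j}=0$ for every $\zeta\in H^1(K;\F_2)$.
\end{enumerate}
Note that (b) forces $\eta_j\neq0$.

Start with $\eta_1=\chi_1$, and suppose that $L_j$ and $\eta_j$ are given, with $j<n$. We have $\eta_j\cup\chi_{j+1}=0$ on $L_j$, by the choice of basis if $j=1$ and by (c) otherwise. By Lemma~\ref{lift}, the pair $(\eta_j,\chi_{j+1})$ lifts to $h:L_j\to Q_8$. Both classes vanish on $c$, so $h(c)=\pm1$. Multiplying $h$ by the central character $(-1)^\xi$ if necessary, we arrange that $h(c)=1$. Define
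$$L_{j+1}=h^{-1}\{\pm1\},\qquad(-1)^{\eta_{j+1}}=h|_{L_{j+1}}.$$
Then (a) holds.

For (b), let $y\in K$ and put $w=y_{L_j}$. If $w\notin L_{j+1}$, then $y_{L_{j+1}}=w^2$ and $h(w^2)=-1$. So $\eta_{j+1}(y_{L_{j+1}})=0$ implies $w\in L_{j+1}$, that is, $\eta_j(w)=\chi_{j+1}(w)=0$. By induction $w=y$ and $\chi_1(y)=\dots=\chi_j(y)=0$, which gives (b).

For (c), we may assume that the surface is closed. Then corestriction $H^2(L_{j+1};\F_2)\to H^2(L_j;\F_2)$ is an isomorphism, so by the projection formula it suffices to show that $\cores(\eta_{j+1})\cup\zeta|_{L_j}=0$. Put $d=[L_j:L_{j+1}]$, which is $2$ or $4$. The transfer of $y\in L_j$ is a product of conjugates of powers $y^{d_i}$, with each factor in $L_{j+1}$ and $\sum d_i=d$. Since $h(L_{j+1})$ is central, we get
$$(-1)^{\cores(\eta_{j+1})(y)}=h(y)^d.$$
If $d=4$, then $\cores(\eta_{j+1})=0$. If $d=2$, then $j\geq2$ because $\chi_1$ and $\chi_2$ are linearly independent. In that case $L_{j+1}=\ker\eta_j$, so $\cores(\eta_{j+1})=\eta_j$, and (c) follows by induction.

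\medbreak Finally, put $L=L_n$. By (c) and Lemma~\ref{lift}, the pair $(\eta_n,\xi)$ lifts to $\theta:L\to D_\infty$. Its image contains a reflection because $\eta_n\neq0$. It sends $a_L=c$ to a translation by an odd integer. For $x\in X$, property (b) applied to $y=x_K$ gives $\eta_n(x_L)=1$, so $\theta(x_L)$ is a reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Assume (1). For each $i$, choose a finite quotient of $\Gamma$ in which $a_i$ has order $\kappa$ and every other $a_j$ has order $2\kappa$. The image of $\pi$ in the product of these quotients satisfies (2).

\medbreak Assume (2). Let $X_i$ be the set of $\Gamma$-conjugates of the elements $a_j$ with $j\neq i$. Choose a characteristic finite-index subgroup $K_0\leq\pi$ that lies in the kernel of the given quotient and is such that every $a_j$ has even order in $\pi/K_0$. Proposition~\ref{key}, applied to $a_i$ and $X_i$, gives $\theta_i:L_i\to D_\infty$. Choose a characteristic finite-index subgroup $K\leq\pi$ that lies in every $L_i$ and is sent to translations by every $\theta_i$. Put $m=[\pi:K]$.

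Let $A_i$ be the largest torsion-free quotient of $H_1(K;\Z)$ in which $[x^m]=0$ for all $x\in X_i$. It is a free abelian group of finite rank on which $\Gamma$ acts by conjugation. For $x\in X_i$, the element $\theta_i(x^m)$ is both a translation and a power of a reflection, so it is trivial. Hence $\theta_i|_K$ factors through a homomorphism $A_i\to\Z$.

Let $w_i\in A_i$ be the class of $a_i^m$. Then $\theta_i(w_i)\neq0$, and $\theta_i(gw_i)=-\theta_i(w_i)$ whenever $g\in L_i$ maps to a reflection. So the elements $gw_i-w_i$, for $g\in\pi$, are not all zero. Let $d_i$ be the largest integer that divides all of them in $A_i$.

\medbreak Now let $e_1,\dots,e_k$ be given. The subgroup
$$N_i=\ker\big(K\to A_i/d_ime_iA_i\big)$$
is normal in $\Gamma$ and has finite index in $\pi$. Let $f_i:\Gamma\to\Aut(\pi/N_i)$ be the conjugation action. For $j\neq i$ we have $a_j^m\in N_i$, so the order of $f_i(a_j)$ divides $m$.

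On the other hand, $f_i(a_i^{ms})=1$ exactly when $s(gw_i-w_i)\in d_ime_iA_i$ for all $g\in\pi$, that is, when $me_i$ divides $s$. So the order $r$ of $f_i(a_i)$ satisfies $r/\gcd(r,m)=me_i$. This forces $m\mid r$, and then $r=m^2e_i$. Thus $a_i$ has order $m^2e_i$ under $(f_1,\dots,f_k)$, and (1) holds with $\kappa=m^2$.
\end{proof}

\section{Prescribing the orders of point-pushing pseudo-Anosovs}

Put $\pi=\pi_1(\Sigma,*)$, $F=\pi_1(\Sigma_*)$, and $E=\PMod(\Sigma_*)$. Let $o:\widehat E\to\Out(\widehat F)$ be the natural map, so that $\ker o$ is the congruence kernel of $\Sigma_*$. By Corollary~\ref{cent}, the composite $\widehat\pi\to\widehat E\to\Aut(\widehat\pi)$ is injective. We may therefore identify $\widehat\pi$ with the closure of $\pi$ in $\widehat E$. The next lemma is well known (compare \cite{Asada}).

\begin{lemma}\label{cong}
The group $\ker o$ centralizes $\widehat\pi$. Consequently the kernel of $E\to\Aut(\pi/N)$ is a congruence subgroup for every characteristic finite-index subgroup $N\leq\pi$.
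\end{lemma}

\begin{proof}
Let $z\in F$ be a small loop around $*$, so that $\pi=F/\langle\langle z\rangle\rangle$. Each element of $E$ is represented by a homeomorphism that is the identity near $*$. This gives an automorphism of $F$ that fixes $z$ and induces the given action on $\pi$. By compactness of $\Aut(\widehat F)$, the same holds for elements of $\widehat E$, with $\widehat F$ and $\widehat\pi$ in place of $F$ and $\pi$. For an element of $\ker o$ this automorphism is inner. By Corollary~\ref{cent} it is conjugation by an element of $\overline{\langle z\rangle}$, so it induces the identity on $\widehat\pi$.
\end{proof}

The following lemma uses the passage from monodromies to completed mapping torus groups, as in \cite{BRW,CW}.

\begin{lemma}\label{closed}
Let $\Gamma\leq E$ be a congruence subgroup, and let $a,b\in\pi$ be pseudo-Anosovs that are not proper powers in $\pi$. Suppose that $\gamma b^t\gamma^{-1}\in\overline{\langle a\rangle}$ for some $t\neq0$ and some $\gamma$ in the closure $\overline\Gamma\leq\widehat E$. Then some element of $\Gamma$ conjugates $b$ to $a^{\pm1}$.
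\end{lemma}

We first deduce the two theorems from it.

\begin{proof}[Proof of Theorem~\ref{main}]
The group $\pi'=\pi\cap\Gamma$ is a surface group and is normal in $\Gamma$. Replacing the members of the family by their maximal roots in $\pi'$, we may assume that they are elements $a_1,\dots,a_k$ that are not proper powers in $\pi'$. We check condition (2) of Theorem~\ref{general} for $\pi'\lhd\Gamma$.

Let $N_1\geq N_2\geq\cdots$ be a cofinal sequence of characteristic finite-index subgroups of $\pi$, all contained in $\pi'$. Suppose the condition fails for every $\pi'/N_r$. After passing to a subsequence, there are fixed $i\neq j$ and elements $\gamma_r\in\Gamma$, converging to some $\gamma\in\overline\Gamma$, with $\gamma_ra_j\gamma_r^{-1}\in N_r\langle a_i\rangle$. Then $\gamma a_j\gamma^{-1}\in\overline{\langle a_i\rangle}$. Apply Lemma~\ref{closed} to the maximal roots of $a_i$ and $a_j$ in $\pi$. It shows that $a_i$ and $a_j$ have non-zero powers that are conjugate in $\Gamma$, contrary to independence.

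So the family is omnipotent, with the orders realized by actions on finite quotients of $\pi'$. The kernel of such an action contains $\Gamma\cap\ker(E\to\Aut(\pi/N_r))$ for large $r$. It is therefore a congruence subgroup, by Lemma~\ref{cong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
Suppose that $\Mod(\Sigma)$ has the Congruence Subgroup Property. An element of $\ker o$ centralizes $\widehat\pi$, so its image in $\widehat{\PMod(\Sigma)}$ lies in the congruence kernel and is trivial. The element is thus central in $\widehat\pi$, hence trivial. So every finite-index subgroup of $E$ is a congruence subgroup, and Theorem~\ref{main} applies.

\medbreak The other direction is Wilton's argument \cite[Section 4]{W24}, which we include in profinite form. Let $c$ lie in the congruence kernel of $\Sigma$. It has a lift $\tilde c\in\widehat E$ that centralizes $\widehat\pi$. Let $\Delta$ be any finite-index subgroup of the level three subgroup of $\Mod(\Sigma)$, and let $\Gamma\leq E$ be its preimage. Choose $h\in E\cap\overline\Gamma\tilde c$ and a pseudo-Anosov $a\in\pi$.

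The elements $a$ and $hah^{-1}$ are conjugate in $\overline\Gamma=\widehat\Gamma$, so they have the same order in every finite quotient of $\Gamma$. By hypothesis they cannot be independent in $\Gamma$. Hence $gh$ commensurates $\langle a\rangle$ for some $g\in\Gamma$. The commensurator of $\langle a\rangle$ is virtually cyclic \cite{McC}, so the image of $gh$ in $\Mod(\Sigma)$ has finite order. This image lies in the level three subgroup, so it is trivial. Thus $h\in\Gamma$ and $c\in\overline\Delta$. Since $\Delta$ was arbitrary, $c=1$.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{closed}]
The element $a$ centralizes $\gamma b^t\gamma^{-1}$, so $a\in\gamma\overline{\langle b\rangle}\gamma^{-1}$ by Corollary~\ref{cent}. Hence $\gamma b\gamma^{-1}$ centralizes $a$, and so lies in $\overline{\langle a\rangle}$. The two procyclic groups are therefore equal, and
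$$\gamma b\gamma^{-1}=a^\lambda\quad\text{for some }\lambda\in\widehat\Z^\times.$$

Let $G_a=F\rtimes\Z$ be the fundamental group of the mapping torus of $a$ acting on $\Sigma_*$. Then $\widehat{G_a}=\widehat F\rtimes\widehat\Z$. Since $\widehat F$ has trivial center, conjugation and projection identify this group with
$$\{(\alpha,\mu)\in\Aut(\widehat F)\times\widehat\Z\ :\ [\alpha]=o(a^\mu)\}.$$
The same holds for $b$. Choose $\sigma\in\Aut(\widehat F)$ representing $o(\gamma)$. The formula
$$\Phi(\alpha,\mu)=(\sigma\alpha\sigma^{-1},\lambda\mu)$$
defines an isomorphism $\widehat{G_b}\to\widehat{G_a}$ that restricts to $\sigma$ on $\widehat F$.

\medbreak By Theorem~\ref{xu}, we have $\Phi=\Inn(u)\circ\widehat f$ for an isomorphism $f:G_b\to G_a$. Then $\widehat f(\widehat F)=\widehat F$. Each discrete group meets $\widehat F$ in $F$, so $f(F)=F$ and $f$ induces $\pm1$ on $\Z$. Let $h\in\Out(F)$ be the class of $f|_F$, and let $\mu\in\widehat\Z$ be the image of $u$. We obtain
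$$hbh^{-1}=a^{\pm1}\ \text{ in }\Out(F),\qquad\widehat h=o(a^{-\mu}\gamma)\ \text{ in }\Out(\widehat F).$$

The second equation shows that $h$ fixes the $\widehat F$-conjugacy class of every oriented peripheral loop. Free groups are conjugacy separable, so $h$ fixes the $F$-conjugacy classes of these loops as well. By the Dehn--Nielsen--Baer theorem \cite[Theorem 8.8]{FM}, $h$ is induced by a homeomorphism. This homeomorphism preserves each puncture and the orientation, so $h\in E$.

We now have $a^\mu h\in\gamma\ker o$. Because $\Gamma$ is a congruence subgroup, $\ker o\leq\overline\Gamma$, so $a^\mu h\in\overline\Gamma$. Since $\overline\Gamma$ is open, $a^nh\in\overline\Gamma\cap E=\Gamma$ for any integer $n$ close enough to $\mu$. This element conjugates $b$ to $a^{\pm1}$.
\end{proof}

\section{Theorem~\ref{twists} and further observations}

Now let $\pi=\pi_1(\Sigma_g)$. A \emph{curve} means an essential simple closed curve up to isotopy, and an element of $\pi$ is \emph{simple} if it represents a curve. We use the same letter for a curve and for an element representing it.

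\begin{lemma}\label{colors}
There is a characteristic finite-index subgroup $K_0\leq\pi$ such that, in $\pi/K_0$, every simple element has even order, and $c'$ is not conjugate into $\langle c\rangle$ whenever the curves $c$ and $c'$ have different types or are disjoint and distinct.
\end{lemma}

\begin{proof}
Each requirement persists when $K_0$ shrinks. There are finitely many mapping class group orbits of curves, and of pairs of disjoint distinct curves. Each such pair is independent in $\pi$. So omnipotence in $\pi$ handles the even orders and the disjoint pairs.

For different types, use the largest quotient of $\pi$ of nilpotency class two and exponent three. Its abelianization is $V=H_1(\Sigma_g;\F_3)$, and its commutator subgroup is the central subgroup $\Lambda^2V/\langle\omega\rangle$, where $\omega$ is the symplectic bivector. A non-separating curve generates a subgroup that meets the commutator subgroup trivially. A curve of type $i\geq1$ maps to $\pm\omega'$, where $\omega'$ is the symplectic bivector of a subspace of dimension $2i$, and this is non-zero modulo $\omega$. Every linear combination of $\omega'$ and $\omega$ has rank $0$, $2i$, $2g-2i$, or $2g$. None of these equals $2j$ when $j\neq i$ and $1\leq j\leq g/2$.
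\end{proof}

\begin{proof}[Proof of Theorem~\ref{twists}]
Take $K_0$ from Lemma~\ref{colors}. The \emph{color} of a curve $c$ is the conjugacy class of the subgroup $\langle c\rangle$ of $\pi/K_0$. There are finitely many colors, each color $t$ has a well-defined type $i(t)$, and disjoint distinct curves have different colors. If $c$ and $c'$ have different colors, then $c'$ is not conjugate into $\langle c\rangle$ in $\pi/K_0$. For different types this is the lemma, and curves of the same type have the same order in $\pi/K_0$.

For each color $t$, apply Proposition~\ref{key} to one simple element of that color and to the set of all simple elements of other colors. This gives a homomorphism $\theta_t$. Choose a characteristic finite-index subgroup $K\leq K_0$ of $\pi$ on which every $\theta_t$ is defined and takes values in translations. Let $\widetilde\Sigma$ be the corresponding cover, and put $m=3[\pi:K]$.

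Let $A_t$ be the largest torsion-free quotient of $H_1(\widetilde\Sigma;\Z)$ that kills every component of the preimage of every curve whose color is not $t$. Automorphisms of $\pi$ permute the groups $A_t$ as they permute the colors. As in the proof of Theorem~\ref{general}, $\theta_t|_K$ factors through $A_t$, so some component over the chosen curve is non-zero in $A_t$. Curves of one color lie in one mapping class group orbit, so this holds for every curve of color $t$.

\medbreak Let $c$ have order $r$ in $\pi/K$. Then $T_c^m$ lifts to the multitwist $\prod T_{\tilde c}^{m/r}$ over the components $\tilde c$ of the preimage of $c$. This lift commutes with the deck group, so it fixes every color. It acts on homology by $1+\nu_c$, where, with the appropriate sign convention for the intersection form,
$$\nu_c(y)=\frac mr\sum_{\tilde c}\langle y,\tilde c\rangle\,\tilde c,\qquad\nu_c^2=0.$$
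Since $\langle y,\nu_c(y)\rangle=\frac mr\sum\langle y,\tilde c\rangle^2$, the kernel of $\nu_c$ is the orthogonal complement of the classes $\tilde c$. Hence over $\Q$ its image is their whole span.

It follows that $\nu_c$ induces a non-zero endomorphism of $A_t$ when $c$ has color $t$, and zero otherwise. The largest integer dividing this non-zero endomorphism depends only on the type $i$ of $c$. Call it $d_i$, and note that $3\mid d_i$.

\medbreak Given the integers $e_i$, consider the finite abelian group
$$B=\bigoplus_tA_t/d_{i(t)}me_{i(t)}A_t.$$
The orientation-preserving automorphisms of $\pi$ act on $B$. Let $Q$ be their image in $\Aut(B)$ modulo the image of $\Inn(\pi)$, and let $f:\Mod(\Sigma_g)\to Q$ be the induced map. If $n$ is the exponent of $B$, then an automorphism that is trivial on $\pi/[K,K]K^n$ is trivial on $B$. So $f$ is a congruence quotient.

Consider a multitwist $\prod_cT_c^{ms_c}$. Its curves have distinct colors. Its lift therefore acts by $1+s_c\nu_c$ on the summand with the color of $c$, and trivially on the remaining summands. The multitwist lies in $\ker f$ exactly when this action agrees on $B$ with that of a deck transformation. Such a deck transformation acts on each $A_t$ with finite order and trivially modulo $3$, so it acts trivially by Minkowski's lemma. Thus
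$$\prod_cT_c^{ms_c}\in\ker f\quad\Longleftrightarrow\quad me_{i(c)}\mid s_c\ \text{ for every }c.$$

Finally, suppose $\prod_cT_c^{n_c}\in\ker f$. Applying this equivalence to its $m$th power shows that $m$ divides every $n_c$. Applying it again with $s_c=n_c/m$ shows that $m^2e_{i(c)}$ divides $n_c$. The converse is immediate, so the theorem holds with $\kappa=m^2$.
\end{proof}

Looijenga \cite{Loo} and Boggi--Pikaart \cite{BP} constructed smooth Galois covers of the Deligne--Mumford stack $\overline{\mathcal M}_g$ with particular ramification indices. Their local argument, together with Theorem~\ref{twists}, lets us choose the indices independently.

\begin{cor}
For $\kappa$ as above and all positive integers $e_0,\dots,e_{\lfloor g/2\rfloor}$, the stack $\overline{\mathcal M}_g$ has a finite Galois cover by a smooth projective variety that is \'etale over $\mathcal M_g$ and has ramification index $\kappa e_i$ along the boundary divisor of type $i$.
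\end{cor}

\begin{proof}
Let $\Delta$ be the intersection of $\ker f$ with the level three subgroup. Since $3\mid\kappa$, it contains the same multitwists as $\ker f$. Normalize $\overline{\mathcal M}_g$ in the cover of $\mathcal M_g$ defined by $\Delta$.

Near a stable curve $C$, the stack is a polydisc modulo $\Aut(C)$, with one boundary coordinate $z_c$ for each pinched curve $c$. The local fundamental group of $\mathcal M_g$ is an extension of $\Aut(C)$ by the free abelian group on the twists $T_c$. Level three mapping classes are pure in the sense of \cite{I92}, so $\Delta$ meets this group only in multitwists. By Theorem~\ref{twists}, the normalization is locally the polydisc obtained by substituting $z_c=w_c^{\kappa e_{i(c)}}$.
\end{proof}

\begin{rmk}
Some restriction on the family is necessary in any omnipotence theorem for mapping class groups. Suppose that the surface contains disjoint distinct curves $c$ and $c'$. If $T_c$ and $T_{c'}$ are conjugate, then the pair $T_c$, $T_cT_{c'}$ is independent, yet in every finite quotient the order of the second divides the order of the first. If they are not conjugate, then $T_c$, $T_{c'}$, $T_cT_{c'}$ are independent, and the third order divides the least common multiple of the other two. So omnipotence for all independent families, as defined in \cite{CW}, fails whenever the mapping class group is not virtually free.
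\end{rmk}

\begin{thebibliography}{BHMS24}

\bibitem[Asa01]{Asada} M. Asada, \emph{The faithfulness of the monodromy representations associated with certain families of algebraic curves}, J. Pure Appl. Algebra 159 (2001).

\bibitem[BHMS24]{BHMS} J. Behrstock, M. Hagen, A. Martin, and A. Sisto, \emph{A combinatorial take on hierarchical hyperbolicity and applications to quotients of mapping class groups}, J. Topol. 17 (2024).

\bibitem[Bog09]{B09} M. Boggi, \emph{The congruence subgroup property for the hyperelliptic modular group: the open surface case}, Hiroshima Math. J. 39 (2009).

\bibitem[Bog20]{B20} M. Boggi, \emph{Congruence topologies on the mapping class group}, J. Algebra 546 (2020).

\bibitem[BP00]{BP} M. Boggi and M. Pikaart, \emph{Galois covers of moduli of curves}, Compositio Math. 120 (2000).

\bibitem[BRW17]{BRW} M. Bridson, A. Reid, and H. Wilton, \emph{Profinite rigidity and surface bundles over the circle}, Bull. Lond. Math. Soc. 49 (2017).

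\bibitem[CW23]{CW} T. Cheetham-West, \emph{Profinite rigidity and hyperbolic four-punctured sphere bundles over the circle}, arXiv:2308.00266.

\bibitem[DDH89]{DDH} S. Diaz, R. Donagi, and D. Harbater, \emph{Every curve is a Hurwitz space}, Duke Math. J. 59 (1989).

\bibitem[FH16]{FH} B. Farb and S. Hensel, \emph{Finite covers of graphs, their primitive homology, and representation theory}, New York J. Math. 22 (2016).

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Hou26]{Hou} Y. Hou, \emph{Cubical residual complexes and profinite rigidity of real hyperbolic lattices}, arXiv:2609.16020.

\bibitem[Iva92]{I92} N. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[Iva06]{I06} N. Ivanov, \emph{Fifteen problems about the mapping class groups}, Proc. Sympos. Pure Math. 74, Amer. Math. Soc., 2006.

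\bibitem[Klu23]{Klu} A. Klukowski, \emph{Simple closed curves, non-kernel homology and Magnus embedding}, preprint, 2023.

\bibitem[KS16]{KS} T. Koberda and R. Santharoubane, \emph{Quotients of surface groups and homology of finite covers via quantum representations}, Invent. Math. 206 (2016).

\bibitem[Kra81]{Kra} I. Kra, \emph{On the Nielsen--Thurston--Bers type of some self-maps of Riemann surfaces}, Acta Math. 146 (1981).

\bibitem[Liu23]{Liu} Y. Liu, \emph{Finite-volume hyperbolic 3-manifolds are almost determined by finite quotient groups}, Invent. Math. 231 (2023).

\bibitem[Loo94]{Loo} E. Looijenga, \emph{Smooth Deligne--Mumford compactifications by means of Prym level structures}, J. Algebraic Geom. 3 (1994).

\bibitem[MP19]{MP} J. Malestein and A. Putman, \emph{Simple closed curves, finite covers of surfaces, and power subgroups of $\mathrm{Out}(F_n)$}, Duke Math. J. 168 (2019).

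\bibitem[McC82]{McC} J. McCarthy, \emph{Normalizers and centralizers of pseudo-Anosov mapping classes}, preprint, 1982.

\bibitem[Ope26]{OAI} OpenAI, \emph{A torsion-free hyperbolic group that is not residually finite}, preprint, September 2026, github.com/openai/math.

\bibitem[Thu98]{Th} W. Thurston, \emph{Hyperbolic structures on 3-manifolds, II: surface groups and 3-manifolds which fiber over the circle}, arXiv:math/9801045.

\bibitem[Wil10]{W10} H. Wilton, \emph{Virtual retractions, conjugacy separability and omnipotence}, J. Algebra 323 (2010); arXiv:0809.2308.

\bibitem[Wil24]{W24} H. Wilton, with an appendix by A. Sisto, \emph{The congruence subgroup property for mapping class groups and the residual finiteness of hyperbolic groups}, arXiv:2410.00556.

\bibitem[Wis00]{Wise} D. Wise, \emph{Subgroup separability of graphs of free groups with cyclic edge groups}, Q. J. Math. 51 (2000).

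\bibitem[Xu26]{Xu} X. Xu, \emph{Profinite rigidity in lattices of $\mathrm{PSL}(2,\mathbb C)$}, arXiv:2608.07350.

\end{thebibliography}

\end{document}
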